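\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}

\title[Zeros of Epstein zeta functions]{Zeros of ternary Epstein zeta functions and of $L$-functions of non-cuspidal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
\maketitle

The Epstein zeta function $\zeta_{Q}(s)=\sum_{m\in\mathbf{Z}^{n},\,m\ne0}Q(m)^{-s}$ of a positive definite rational quadratic form $Q$ in $n$ variables has about $\pi^{-1}T\log T$ zeros $\beta+i\gamma$ with $0<\gamma\le T$. Its critical line is $\Re s=n/4$. For binary forms of fundamental discriminant a positive proportion of the zeros lie on that line (Rezvyakova \cite{Rezvyakova}). For forms in many variables Siegel \cite{Siegel} found a quite different behavior. He approximated $\zeta_{Q}(s)$ by a gamma factor times a double series with Gauss sums as coefficients, and for the zeta function $\zeta_{n}(s)$ of a sum of $n$ squares this leads to only $O(T)$ critical zeros. His series converges absolutely in $1<\Re s<n/2-1$, a strip which is empty for $n=3,4$.

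The function $\zeta_{4}(s)$ is covered by Jacobi's product formula, so that $\zeta_{3}(s)$ is the case which remains. It has infinitely many critical zeros by Landau \cite{Landau}. Fomenko \cite{Fomenko} studied its mean square for $\Re s\ge1$ and gave a conjectural discussion of its zeros, and Proskurin \cite{Proskurin} computed zeros numerically. As far as we know, the order of the number $N_{0}(T)$ of its critical zeros has not been determined, and it has not been decided whether they form a positive proportion of all the zeros.

We prove that there is a constant $c_{0}>0$ with
\begin{align*}
N_{0}(T)\sim c_{0}T,
\end{align*}
and that all but $o(T)$ of the critical zeros are simple (Theorem \ref{thm:three}). So the proportion is zero. We also locate the other zeros. For every positive definite rational form in $n\ge3$ variables, each closed substrip of $1/2<\Re s<(n-1)/2$ contains $O(T)$ zeros up to height $T$, and
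\begin{align*}
\sum_{0<\gamma\le T}\min\left\{\left|\beta-\tfrac12\right|,\left|\beta-\tfrac{n-1}{2}\right|\right\}\le\frac{1}{\pi}T\log\log T+O(T)
\end{align*}
(Corollary \ref{cor:epstein}). In the ternary case half of the zeros cluster at $\Re s=1/2$ and half at $\Re s=1$. These statements are special cases of Theorem \ref{thm:zeros}, which holds for the $L$-function of any non-cuspidal modular form of real weight $k>1$. It applies in particular to the functions $\zeta_{u}(s)$ attached to real powers $\theta^{u}$ of the theta series. Lagarias and Rains \cite{LR} studied their zeros and observed that the critical ones have proportion zero for $u=4,8$, and Ribeiro and Yakubovich \cite{RY} showed that there are infinitely many for every $u>0$. We find that their number has the exact order $T$ for every real $u>2$ (Corollary \ref{cor:theta}).

The proof has two parts. We first show that Siegel's approximation holds in mean square in the wider strip $1/2<\Re s<k-1/2$. The vertical shifts of the normalized $L$-function then converge in distribution to a random holomorphic function, as in Bagchi's theorem \cite{Bagchi} for the Riemann zeta function. To count zeros one must also know that the function is rarely very small. In the method of Borchsenius and Jessen \cite{BJ}, applied to binary forms by Lee \cite{Lee}, this comes from a half plane in which one term of the series dominates. Our series has frequencies tending to both $+\infty$ and $-\infty$, and there is no such half plane. The second and main part (Section \ref{sect:small}) supplies a substitute. A suitable combination of the derivatives of the random function with respect to the arguments at large primes is close to a product of two ordinary Dirichlet series, and each factor does have a dominant term.

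We use the following notation. We write $s=\sigma+it$ and $\mathbf{e}(z)=e^{2\pi iz}$. The letter $p$ denotes a prime, $v_{p}$ is the $p$-adic valuation, and $\varepsilon$ is an arbitrarily small positive number. A positive rational number $r$ is always written $r=a/q$ in lowest terms. Zeros $\beta+i\gamma$ are counted with multiplicity.

Let $k>1$ be real. Throughout, $f$ is a holomorphic function on the upper half plane with $f(z+1)=f(z)$, such that $(\Im z)^{k/2}|f(z)|$ is invariant under a subgroup of finite index in $\mathrm{SL}_{2}(\mathbf{Z})$, and such that $f|_{A}(z):=(cz+d)^{-k}f(Az)$ is bounded for $\Im z\ge1$ for each $A=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_{2}(\mathbf{Z})$. Then $f|_{A}(z)=\sum_{\lambda\ge0}a_{A}(\lambda)\mathbf{e}(\lambda z)$, with $\lambda$ in an arithmetic progression. We assume that $f$ is not a cusp form, that is, $a_{A}(0)\ne0$ for some $A$. For $f(z)=\sum_{n\ge0}a_{n}\mathbf{e}(nz)$ we put $L(s):=\sum_{n\ge1}a_{n}n^{-s}$, and
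\begin{align*}
\cS:=\{s\mid\tfrac12<\sigma<k-\tfrac12\},\qquad d(\sigma):=\min\{|\sigma-\tfrac12|,|\sigma-k+\tfrac12|\}.
\end{align*}
Implied constants may depend on $f$, and on fixed exponents and compact sets.

\section{Expansion of $L$-functions over the cusps}\label{sect:cusps}
In this section we approximate $L(s)$ in mean square by a series formed from the values of $f$ at the rational points.

Put $F(w):=f(iw)$ for $y=\Re w>0$. For coprime integers $a$ and $q\ge1$ let
\begin{align*}
g(a/q):=\lim_{y\to+0}(qy)^{k}f(-a/q+iy),\qquad u_{a,q}(w):=g(a/q)(qw-ia)^{-k},
\end{align*}
and let $u_{1,0}(w):=a_{0}$. There are only finitely many functions $|f|_{A}|$. Hence $g$ is a bounded function on $\mathbf{Q}/\mathbf{Z}$, and it is not identically zero since $f$ is not cuspidal. If $A\infty=-a/q$, then $\Im A^{-1}(iw)=y|qw-ia|^{-2}$. So the Fourier expansions at the cusps give, with a fixed $\kappa>0$ and uniformly in $(a,q)$,
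\begin{align}
F(w)-u_{a,q}(w)\ll|qw-ia|^{-k}\exp(-\kappa y|qw-ia|^{-2})\quad\text{if }|qw-ia|^{2}\le2y.\label{eqn:cusp}
\end{align}

Write $w^{-k}F(1/w)=\sum_{\lambda\ge0}\widetilde{a}(\lambda)e^{-2\pi\lambda w}$ and $\widetilde{L}(s):=\sum_{\lambda>0}\widetilde{a}(\lambda)\lambda^{-s}$. By Hecke's classical argument $L$ and $\widetilde{L}$ continue holomorphically to $s\ne k$, have polynomial growth in vertical strips, and satisfy
\begin{align}
(2\pi)^{-s}\Gamma(s)L(s)=(2\pi)^{s-k}\Gamma(k-s)\widetilde{L}(k-s).\label{eqn:fe}
\end{align}
For $0<\sigma<k$ both sides equal $\int_{0}^{\infty}(F-u_{1,0}-u_{0,1})(w)w^{s-1}dw$. Neither Dirichlet series is identically zero, so the non-real zeros of $L$ lie in a vertical strip.

For $t>0$ we define
\begin{align*}
G(s):=(2\pi)^{s}e^{\pi i(k-s)/2}\frac{\Gamma(k-s)}{\Gamma(k)},\qquad\Phi(s):=\frac{L(s)}{G(s)}.
\end{align*}
The functions $\Phi$ and $L$ have the same zeros there, and by Stirling's formula
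\begin{align}
|G(\sigma+it)|\sim(2\pi)^{\sigma+1/2}\Gamma(k)^{-1}t^{k-1/2-\sigma}\qquad(t\to\infty).\label{eqn:G}
\end{align}
The partial sums of Siegel's series are
\begin{align*}
P_{Y}(s):=\sum_{r=a/q>0,\ a,q\le Y}g(r)m_{r}(s),\qquad m_{r}(s):=a^{s-k}q^{-s}.
\end{align*}

\begin{prop}\label{prop:ms}
There is a constant $C$ such that, uniformly for $1/2\le\sigma\le k-1/2$, $T\ge2$ and $0\le Y\le T/2$,
\begin{align*}
\frac1T\int_{T/2}^{3T}|\Phi(s)-P_{Y}(s)|^{2}dt\ll\sum_{\substack{aq\le CT\\ \max\{a,q\}>Y}}a^{2\sigma-2k}q^{-2\sigma}+(1+Y)^{4}T^{-2d(\sigma)}\log T.
\end{align*}
\end{prop}
\begin{remark}
The use of Parseval's formula on a ray is classical (Titchmarsh \cite{Titchmarsh}, Chapter VII). We subtract the constant terms of $f$ on horoballs at all the cusps, as is done in the Rankin--Selberg method for non-cuspidal forms (Zagier \cite{Zagier}, Tsuyumine \cite{Tsuyumine}).
\end{remark}
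\begin{proof}
Let $\mathcal{Y}$ consist of $(1,0)$, $(0,1)$ and the coprime pairs with $1\le a,q\le Y$, and put $F_{Y}:=F-\sum_{(a,q)\in\mathcal{Y}}u_{a,q}$. For $a,q\ge1$ the beta integral gives
\begin{align*}
\int_{0}^{\infty}u_{a,q}(w)w^{s-1}dw=(2\pi)^{-s}\Gamma(s)G(s)g(a/q)m_{a/q}(s).
\end{align*}
So the Mellin transform of $F_{Y}$ is $(2\pi)^{-s}\Gamma(s)G(s)(\Phi(s)-P_{Y}(s))$. In closed sectors of $\Re w>0$, the function $F_{Y}$ is bounded at $0$ and is $O(|w|^{-k})$ at $\infty$. We may therefore move the path to the ray $w=i\rho e^{-i/T}$, $\rho>0$. Parseval's formula and (\ref{eqn:G}) give
\begin{align}
\frac1T\int_{T/2}^{3T}|\Phi(s)-P_{Y}(s)|^{2}dt\ll T^{1-2k}I(F_{Y}),\qquad I(h):=\int_{0}^{\infty}|h(w)|^{2}\rho^{2\sigma-1}d\rho.\label{eqn:parseval}
\end{align}

On the ray we have $y\asymp\rho/T$ and
\begin{align}
|qw-ia|^{2}=(q\rho-a)^{2}+2aq\rho(1-\cos(1/T)).\label{eqn:length}
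\end{align}
The lattice of all $qw-ia$ has covolume $y$. For each $\rho$ we select a shortest nonzero vector, which can be taken with $a,q\ge0$ coprime. Let $\mathbf{1}_{a,q}$ be the characteristic function of the set of $\rho$ for which $(a,q)$ is selected. On this set $|qw-ia|^{2}\le2y$. Off it $|qw-ia|^{2}\ge y$, because the product of the lengths of two independent vectors is at least $y$. We decompose
\begin{align}
F_{Y}=F^{*}+\sum_{(a,q)\notin\mathcal{Y}}\mathbf{1}_{a,q}u_{a,q}-\sum_{(a,q)\in\mathcal{Y}}(1-\mathbf{1}_{a,q})u_{a,q},\label{eqn:dec}
\end{align}
where $F^{*}:=F-\sum_{a,q}\mathbf{1}_{a,q}u_{a,q}$.

The shortest vector has length at most $\min\{1,\rho\}$. So (\ref{eqn:cusp}) gives $F^{*}\ll y^{-k/2}\exp(-\kappa'(\rho+\rho^{-1})/T)$ with $\kappa'>0$, and
\begin{align}
I(F^{*})\ll T^{k+|2\sigma-k|}\log T=T^{2k-1-2d(\sigma)}\log T.\label{eqn:Fstar}
\end{align}

The terms of the first sum in (\ref{eqn:dec}) have disjoint supports, and by (\ref{eqn:length}) they vanish unless $aq\le CT$. Since $|qw-ia|\asymp|q\rho-a|+a/T$ for $a,q\ge1$, we have $I(u_{a,q})\ll T^{2k-1}a^{2\sigma-2k}q^{-2\sigma}$.

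Each of the $O((1+Y)^{2})$ terms of the second sum satisfies the bound (\ref{eqn:Fstar}). Indeed, for $a,q\ge1$ the term is $O(1)$ if $\rho<1/T$, is $O(y^{-k/2})$ if $1/T\le\rho\le T$, and is $O(\rho^{-k})$ if $\rho>T$. The term $(1,0)$ is supported on $\rho\ll T$ and contributes $O(T^{2\sigma})$. The term $(0,1)$ is supported on $\rho\gg1/T$ and contributes $O(T^{2k-2\sigma})$. The proposition follows from (\ref{eqn:parseval}).
\end{proof}

\begin{cor}\label{cor:ms}
For fixed $1/2<\sigma<k-1/2$,
\begin{align*}
\int_{0}^{T}|L(\sigma+it)|^{2}dt\sim\frac{(2\pi)^{2\sigma+1}}{\Gamma(k)^{2}}\frac{T^{2k-2\sigma}}{2k-2\sigma}\sum_{r=a/q>0}|g(r)|^{2}a^{2\sigma-2k}q^{-2\sigma}.
\end{align*}
\end{cor}
\begin{proof}
The frequencies $\log r$ of $P_{Y}$ are distinct. Letting $T\to\infty$ and then $Y\to\infty$ in the proposition, we see that the mean of $|\Phi|^{2}$ over $[T,2T]$ tends to the last sum. Now use (\ref{eqn:G}) and partial integration.
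\end{proof}

The mean square on the boundary line $\sigma=k-1/2$ was studied by M\"uller \cite{Muller}.

\section{Random Dirichlet series}\label{sect:random}
In this section we define the random model of $\Phi$ and collect the estimates which we need for it.

Let $\Omega$ be the product, over all primes, of copies of the unit circle, with Haar probability measure $\Prob$ and expectation $\E$. We extend $\omega=(\omega(p))\in\Omega$ multiplicatively to the positive rationals. The next lemma is a variant of the hypercontractive inequality (cf.\ Bonami \cite{Bonami}).

\begin{lem}\label{lem:moments}
For $B\in\mathbf{N}$ and any finitely supported sequence $(b_{r})$,
\begin{align*}
\Bigl(\E\Bigl|\sum_{r>0}b_{r}\omega(r)\Bigr|^{2B}\Bigr)^{1/B}\ll_{B,\varepsilon}\sum_{r=a/q>0}|b_{r}|^{2}(aq)^{\varepsilon}.
\end{align*}
\end{lem}
\begin{proof}
Let $h=\sum_{j}b_{j}e^{ij\vartheta}$ be a trigonometric polynomial in one variable, and let $M=\max|h-b_{0}|$, so that $M^{2}\le4\sum j^{2}|b_{j}|^{2}$. When we expand $|h|^{2B}$, the terms linear in $h-b_{0}$ or its conjugate have mean zero. Hence
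\begin{align*}
\E|h|^{2B}\le|b_{0}|^{2B}+4^{B}(|b_{0}|^{2B-2}M^{2}+M^{2B})\le\Bigl(|b_{0}|^{2}+C_{B}\sum_{j}j^{2}|b_{j}|^{2}\Bigr)^{B}.
\end{align*}
Apply this in one variable $\omega(p)$, use Minkowski's inequality in $L^{B}$ of the other variables, and iterate. We obtain the bound $\sum_{r}|b_{r}|^{2}\prod_{p|aq}C_{B}v_{p}(r)^{2}$, and the product is $O((aq)^{\varepsilon})$.
\end{proof}

For a random holomorphic function $h$ and a compact set $K$, we write $h=O_{*}(M)$ on $K$ if $\E\sup_{K}|h|^{B}\ll_{B}M^{B}$ for all $B$. Suppose that the $b_{r}(s)$ are holomorphic on an open set, and that $\sum|b_{r}(s)|^{2}(aq)^{\varepsilon}$ converges uniformly on each compact subset for some $\varepsilon>0$. By Lemma \ref{lem:moments} and the sub-mean value inequality, $\sum b_{r}(s)\omega(r)$ converges in every $L^{B}(\Omega)$ to a random holomorphic function. It is $O_{*}(M)$ on $K$ if the former sum is at most $M^{2}$ on a fixed neighborhood of $K$.

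In this way we define on $\cS$
\begin{align*}
\Phi(s,\omega):=\sum_{r>0}g(r)m_{r}(s)\omega(r),\qquad\partial_{p}\Phi(s,\omega):=\sum_{r>0}v_{p}(r)g(r)m_{r}(s)\omega(r),
\end{align*}
and we let $P_{Y}(s,\omega)$ be the part of the first series with $a,q\le Y$. For each compact $K\subset\cS$ there is $\delta>0$ with
\begin{align}
\Phi(\cdot,\omega)-P_{Y}(\cdot,\omega)=O_{*}(Y^{-\delta})\quad\text{on }K.\label{eqn:tail}
\end{align}

Let $p_{1},\dots,p_{n}$ be distinct primes and write $\omega(p_{l})=e^{i\vartheta_{l}}$. Grouping the terms by the valuations $j_{l}=v_{p_{l}}(r)$, we get
\begin{align}
\Phi(\cdot,\omega)=\sum_{j\in\mathbf{Z}^{n}}e^{ij\cdot\vartheta}\Phi_{j},\qquad\Phi_{j}=O_{*}(2^{-|j|/2})\quad\text{on }K,\label{eqn:fourier}
\end{align}
where $|j|=\sum|j_{l}|$. Here $\Phi_{j}$ depends only on the other coordinates of $\omega$, and the bound is uniform in $j$ and in the primes. So for almost every choice of the other coordinates, $\Phi$ is holomorphic in $(s,\vartheta)$ for $s\in\cS$, $|\Im\vartheta_{l}|<1/4$. Its derivative in $\vartheta_{l}$ is $i\partial_{p_{l}}\Phi$.

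We shall often use the following standard fact. We denote by $n_{K}(h)$ the number of zeros of $h$ in $K$.

\begin{lem}\label{lem:jensen}
Let $K$ be a compact subset of an open rectangle $\mathcal{R}$. If $h$ is holomorphic with $|h|\le M$ on $\mathcal{R}$, and if $s_{0}\in K$, $h(s_{0})\ne0$, then
\begin{align*}
n_{K}(h)+\iint_{K}\log\frac{M}{|h(s)|}\,d\sigma dt\ll_{K,\mathcal{R}}\log\frac{M}{|h(s_{0})|}.
\end{align*}
\end{lem}
\begin{proof}
We may assume that $K$ is a rectangle. Let $5\rho$ be its distance from the boundary of $\mathcal{R}$. The function $v=\log(M/|h|)$ is nonnegative and superharmonic. Suppose that a disc of radius $\rho$ with center in $K$ contains a point $s_{1}$ with $v(s_{1})\le V$. Jensen's formula in the disc $|s-s_{1}|\le3\rho$ shows that the first disc contains $O(V)$ zeros, and that the integral of $v$ over the concentric disc of radius $2\rho$ is $O(V)$. So if we move the center by at most $\rho$, the new disc contains a point with $v=O(V)$. A bounded number of such steps, starting from $s_{0}$, covers $K$.
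\end{proof}

\section{Small values of the random series}\label{sect:small}
In this section we show that $\Phi(\cdot,\omega)$ is very unlikely to be small on a whole disc. We begin with weights on the primes which isolate one Dirichlet character.

\begin{lem}\label{lem:weights}
Fix a primitive character $\psi$ and a sufficiently small $c>0$. For a large integer $x$ put $R=x^{c}$ and $\Delta=\lceil x/R\rceil$. There are complex numbers $\alpha_{p}$, for $x-\Delta<p\le x$, such that
\begin{align*}
\sum_{p}\alpha_{p}\chi(p)=\begin{cases}1&(\chi=\psi),\\0&(\chi\ne\psi)\end{cases}
\end{align*}
for all primitive $\chi$ of conductor at most $R^{1/2}$, and such that $\sum|\alpha_{p}|^{2}\ll x^{\varepsilon}\Delta^{-1}$ and $\sum|\alpha_{p}|\ll x^{\varepsilon}$.
\end{lem}
\begin{proof}
We use Gallagher's prime number theorem \cite{Gallagher}, as stated in Montgomery and Vaughan \cite{MV}, Lemmas 4.1 and 4.3. There are absolute constants $c_{1},c_{2},c_{3}>0$ with the following property. Among the primitive characters of conductor at most $R$, at most one has an $L$-function with a real zero $\widetilde{\beta}\ge1-c_{1}/\log R$, and this character $\widetilde{\chi}$ is quadratic. Put $\lambda=(1-\widetilde{\beta})\log R$ if it exists, and $\lambda=1$ otherwise. If $\exp(\sqrt{\log x})\le R\le x^{c_{3}}$, then
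\begin{align*}
\sum_{\chi}\Bigl|\frac1\Delta\sum_{x-\Delta<p\le x}\chi(p)\log p-\tau_{\chi}\Bigr|\ll\lambda\exp\Bigl(-c_{2}\frac{\log x}{\log R}\Bigr)
\end{align*}
with an absolute implied constant. The sum is over the same characters. Here $\tau_{\chi}=1$ for the trivial character, $\tau_{\widetilde{\chi}}=-\Delta^{-1}\sum_{x-\Delta<n\le x}n^{\widetilde{\beta}-1}$, and $\tau_{\chi}=0$ otherwise.

Consider the Hermitian matrix
\begin{align*}
\mathsf{M}=\Bigl(\frac1\Delta\sum_{x-\Delta<p\le x}\chi(p)\overline{\chi'}(p)\log p\Bigr)_{\chi,\chi'},
\end{align*}
indexed by the primitive characters of conductor at most $R^{1/2}$. In each row the products $\chi\overline{\chi'}$ are induced by distinct primitive characters of conductor at most $R$. Therefore $\mathsf{M}=1+\tau_{\widetilde{\chi}}\mathsf{M}_{1}+\mathsf{M}_{2}$. The matrix $\mathsf{M}_{2}$ is Hermitian with absolute row sums $O(\lambda e^{-c_{2}/c})$. The matrix $\mathsf{M}_{1}$ occurs only if $\widetilde{\chi}$ exists, and it is symmetric with entries $0,1$ and at most one $1$ in each row. In that case $|\tau_{\widetilde{\chi}}|\le R^{\widetilde{\beta}-1}=e^{-\lambda}$ and $\lambda\le c_{1}$. So if $c$ is small, the least eigenvalue of $\mathsf{M}$ is $\gg\lambda$. By Siegel's theorem on real zeros, $\lambda\gg x^{-\varepsilon}$.

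Let $(\xi_{\chi})$ be the column of $\mathsf{M}^{-1}$ with index $\psi$, and put $\alpha_{p}=\Delta^{-1}\log p\sum_{\chi}\xi_{\chi}\overline{\chi}(p)$. The required identities hold, and
\begin{align*}
\sum_{p}|\alpha_{p}|^{2}\frac{\Delta}{\log p}=\sum_{\chi,\chi'}\overline{\xi}_{\chi}\mathsf{M}_{\chi,\chi'}\xi_{\chi'}=\overline{\xi}_{\psi}\ll x^{\varepsilon}.
\end{align*}
The last assertion follows by Cauchy's inequality.
\end{proof}

For a primitive character $\chi$ put
\begin{align*}
\widehat{g}_{q}(\chi):=\frac{1}{\varphi(q)}\sum_{a\bmod q,\ (a,q)=1}g(a/q)\overline{\chi}(a)
\end{align*}
if the conductor of $\chi$ divides $q$, and $\widehat{g}_{q}(\chi):=0$ otherwise. Thus $g(a/q)=\sum_{\chi}\widehat{g}_{q}(\chi)\chi(a)$ for $(a,q)=1$. We fix $\psi$ such that $\widehat{g}_{q}(\psi)\ne0$ for some $q$, and define on $\cS$
\begin{align*}
U(s,\omega):=\sum_{r=a/q>0}\widehat{g}_{q}(\psi)\psi(a)m_{r}(s)\omega(r).
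\end{align*}
Let $b_{n}:=\sum_{l\ge1}\mu(l)\psi(l)l^{-k}\widehat{g}_{nl}(\psi)$. Since $k>1$, the $b_{n}$ are bounded, and M\"obius inversion gives $\widehat{g}_{q}(\psi)=\sum_{l\ge1}\psi(l)l^{-k}b_{ql}$. In particular they are not all zero. Comparing the coefficients of $\omega(a/q)$ we find that, almost surely,
\begin{align}
U=U_{1}U_{2},\qquad U_{1}:=\sum_{n\ge1}\psi(n)\omega(n)n^{s-k},\qquad U_{2}:=\sum_{n\ge1}b_{n}\overline{\omega(n)}n^{-s}.\label{eqn:product}
\end{align}
The factor $U_{1}$ is defined on $\sigma<k-1/2$, and $U_{2}$ on $\sigma>1/2$.

Put $\cS':=\{s\in\cS\mid\sigma>k/2-1/4\}$. If $k=3/2$, then $\cS'=\cS$.

\begin{lem}\label{lem:deriv}
Let $K\subset\cS'$ be compact. If the constant $c$ in Lemma \ref{lem:weights} is small enough, there is $\delta>0$ such that
\begin{align*}
W_{x}(s,\omega):=x^{k-s}\sum_{p}\alpha_{p}\overline{\omega(p)}\,\partial_{p}\Phi(s,\omega)=U(s,\omega)+O_{*}(x^{-\delta})\quad\text{on }K.
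\end{align*}
\end{lem}
\begin{proof}
The coefficient of $\omega(r)$ in $W_{x}$, for $r=a/q$, is
\begin{align*}
x^{k-s}\sum_{p}\alpha_{p}(v_{p}(r)+1)g(pr)m_{pr}(s).
\end{align*}
If $p\nmid q$, then $m_{pr}=p^{s-k}m_{r}$, and $(p/x)^{s-k}=1+O(R^{-1})$. If $p\mid q$, then $m_{pr}=p^{s}m_{r}$, and the term vanishes unless $p^{2}\mid q$. So the coefficient is $m_{r}(s)$ times
\begin{align*}
\sum_{p}\alpha_{p}g(pr)+O\Bigl(x^{\varepsilon}R^{-1}+\log(2aq)\Bigl(\sum_{p|aq}|\alpha_{p}|+x^{k}\sum_{p^{2}|q}|\alpha_{p}|\Bigr)\Bigr).
\end{align*}
For $q\le R^{1/2}$ the first sum equals $\widehat{g}_{q}(\psi)\psi(a)$ by Lemma \ref{lem:weights}. For larger $q$ both of these quantities are $O(x^{\varepsilon})$. We apply Cauchy's inequality to the sums in the error term, which have $O(\log 2aq)$ terms. It follows that the coefficients $b_{r}(s)$ of $W_{x}-U$ satisfy, near $K$,
\begin{align*}
\sum_{r}|b_{r}(s)|^{2}(aq)^{\varepsilon}\ll x^{O(\varepsilon)}\bigl(R^{-2}+R^{1/2-\sigma}+\Delta^{-1}x^{-1}+\Delta^{-1}x^{2k-4\sigma}\bigr).
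\end{align*}
We have $\Delta^{-1}\le x^{c-1}$, and $2k-4\sigma-1<0$ on $\cS'$. So for small $c$ and then small $\varepsilon$, the right hand side is $O(x^{-2\delta})$.
\end{proof}

From now on $D\subset\cS'$ is a fixed closed disc with center $k/2$, and $\|h\|^{2}$ denotes the mean of $|h|^{2}$ over $D$.

\begin{prop}\label{prop:small}
For every $B$ we have $\Prob(\|\Phi(\cdot,\omega)\|\le\eta)\ll_{B}\eta^{B}$ for $0<\eta<1$.
\end{prop}
\begin{proof}
Fix $n\in\mathbf{N}$, on which all implied constants may depend. We may assume that $\eta$ is small. Put $x=\lfloor\eta^{-1/(2k+5)}\rfloor$ and $\lambda=x^{-k-1}$. It is enough to show that the probability is $O(x^{-n})$. Let $\delta\le1$ be as in Lemma \ref{lem:deriv} for $K=D$.

We first bound $U$ from below. Each of $U_{1},U_{2}$ has absolute value $\gg1$, for all $\omega$, at a fixed real point where its first nonzero term dominates. For $l=1,2$ take an open rectangle which contains this point and $D$, and whose closure lies in the domain of $U_{l}$. Let $M_{l}$ be $2$ plus the supremum of $|U_{l}|$ on it. By Lemma \ref{lem:jensen} and (\ref{eqn:product}), the mean of $\log|U|$ over $D$ is at least $-C\log(M_{1}M_{2})$. All moments of $M_{1},M_{2}$ are finite. By this and Lemma \ref{lem:deriv}, the following hold outside an event of probability $O(x^{-n})$:
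\begin{align}
\text{the geometric mean of }|U|\text{ over }D\text{ is}\ge x^{-\delta/4},\qquad\max_{1\le j\le n}\|W_{jx}-U\|\le x^{-\delta/2}.\label{eqn:good}
\end{align}

Assume (\ref{eqn:good}). We claim that there are primes $p_{1},\dots,p_{n}\le nx$ with
\begin{align}
\Bigl\|\sum_{l=1}^{n}\xi_{l}\partial_{p_{l}}\Phi\Bigr\|\ge\lambda\max_{l}|\xi_{l}|\qquad\text{for all }\xi\in\mathbf{C}^{n}.\label{eqn:rank}
\end{align}
For a unit vector $\xi\in\mathbf{C}^{n}$ put $h_{\xi}:=\sum_{j=1}^{n}\xi_{j}(jx)^{s-k}W_{jx}$. The functions $j^{s-k}$ are linearly independent, so $\sup_{D}|\sum_{j}\xi_{j}j^{s-k}|\gg1$. By Lemma \ref{lem:jensen} the geometric mean of $|\sum_{j}\xi_{j}j^{s-k}|$ over $D$ is also $\gg1$. The norm of a function is at least its geometric mean, and so (\ref{eqn:good}) gives $\|h_{\xi}\|\gg x^{-k-\delta/4}$.

If $\mathcal{V}\subset L^{2}(D)$ is a subspace of dimension less than $n$, some $h_{\xi}$ is orthogonal to $\mathcal{V}$. But $h_{\xi}$ is a linear combination of the $\partial_{p}\Phi$ with $p\le nx$, and the absolute values of the coefficients have sum $O(x^{\varepsilon})$. Hence one of these $\partial_{p}\Phi$ has distance at least $\lambda$ from $\mathcal{V}$. In particular they span a space of dimension at least $n$. Choose $n$ of them with the largest Gram determinant. By maximality, each chosen one has distance at least $\lambda$ from the span of the other $n-1$. This proves (\ref{eqn:rank}).

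Now fix one of the $O(x^{n})$ possible tuples $(p_{1},\dots,p_{n})$, and put $\Lambda:=\sum_{j}|j|^{2}\|\Phi_{j}\|$ in the notation of (\ref{eqn:fourier}). It does not depend on $\vartheta$, and $\Prob(\Lambda>x)\ll x^{-2n}$. Fix the other coordinates of $\omega$ so that $\Lambda\le x$, and let $\mathcal{E}$ be the set of $\vartheta\in[0,2\pi]^{n}$ at which both $\|\Phi\|\le\eta$ and (\ref{eqn:rank}) hold. Suppose that two points of $\mathcal{E}$ have distance $\rho\le\lambda/x$ in the maximum norm. Taylor's formula gives
\begin{align*}
2\eta\ge\lambda\rho-\Lambda\rho^{2}/2\ge\lambda\rho/2.
\end{align*}
So $\mathcal{E}$ meets each cube of side $\lambda/x$ in a set of diameter at most $4\eta/\lambda$. Its measure is therefore $\ll(x/\lambda)^{n}(\eta/\lambda)^{n}=(x^{2k+3}\eta)^{n}\le x^{-2n}$. Summing over the tuples, we obtain the bound $O(x^{-n})$.
\end{proof}

\section{Distribution of zeros}\label{sect:zeros}
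In this section we transfer Proposition \ref{prop:small} to the shifts $\Phi^{t}(s):=\Phi(s+it)$ and prove the main theorem.

We write $\Prob_{T},\E_{T}$ for probability and expectation when $t$ is uniform in $[T,2T]$. Let $\omega_{t}(p):=p^{it}$, so that $P_{Y}(s+it)=P_{Y}(s,\omega_{t})$. By Proposition \ref{prop:ms} and the sub-mean value inequality, for each compact $K\subset\cS$ there is $\delta>0$ such that, for every fixed $B$,
\begin{align}
\E_{T}\sup_{K}|\Phi^{t}-P_{Y}(\cdot,\omega_{t})|^{2}\ll Y^{-2\delta}\qquad(1\le Y\le(\log T)^{B}).\label{eqn:tailT}
\end{align}
If $\Pi(\omega)=\sum b_{r}\omega(r)$ involves only $r=a/q$ with $a,q\le X$, then $|\log r|\ge1/X$ for $r\ne1$, and hence
\begin{align}
\E_{T}\Pi(\omega_{t})=\E\Pi+O\Bigl(\frac XT\sum_{r}|b_{r}|\Bigr).\label{eqn:weyl}
\end{align}
In particular $\omega_{t}$ becomes equidistributed in $\Omega$. With (\ref{eqn:tail}) and (\ref{eqn:tailT}), this shows that $\Phi^{t}$ converges in distribution to $\Phi(\cdot,\omega)$ for the topology of locally uniform convergence on $\cS$.

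\begin{lem}\label{lem:transfer}
There is $c>0$ such that, for every $B\in\mathbf{N}$,
\begin{align*}
\Prob_{T}(\|\Phi^{t}\|\le\eta)\ll_{B}\eta^{B}\qquad((\log T)^{-c}\le\eta<1).
\end{align*}
\end{lem}
\begin{proof}
We may assume that $\eta$ is small. Take $\delta$ for which (\ref{eqn:tail}) and (\ref{eqn:tailT}) hold with $K=D$, and put $Y=\lceil\eta^{-2/\delta}\rceil$, $Y'=Y^{B}$. By (\ref{eqn:tailT}),
\begin{align*}
\Prob_{T}(\|\Phi^{t}-P_{Y'}(\cdot,\omega_{t})\|>\eta)\ll\eta^{4B-2}.
\end{align*}
By (\ref{eqn:weyl}) and (\ref{eqn:tail}) the mean of $\|(P_{Y'}-P_{Y})(\cdot,\omega_{t})\|^{2B}$ is $O(\eta^{4B})$. So this norm exceeds $\eta$ with probability $O(\eta^{2B})$. It remains to bound $\Prob_{T}(\|P_{Y}(\cdot,\omega_{t})\|\le3\eta)$.

Put $M=Y^{2}\sup|g|$ and $N=\lceil M^{2}/\eta^{2}\rceil$, and consider
\begin{align*}
\Pi(\omega):=\bigl(1-\|P_{Y}(\cdot,\omega)\|^{2}/M^{2}\bigr)^{N}.
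\end{align*}
Since $|m_{r}|\le1$ on $D$, we have $0\le\Pi\le\exp(-\|P_{Y}\|^{2}/\eta^{2})$, and $\Pi\gg1$ when $\|P_{Y}\|\le3\eta$. We can apply (\ref{eqn:weyl}) to $\Pi$ with $X=Y^{2N}$ and $\sum|b_{r}|\le2^{N}$. If $c$ is small in terms of $\delta$ alone, the error term is $O(T^{-1/2})$. Finally
\begin{align*}
\E\Pi\le e^{-1/\eta}+\Prob(\|\Phi\|\le2\eta^{1/2})+\Prob(\|\Phi-P_{Y}\|>\eta^{1/2})\ll\eta^{B}
\end{align*}
by Proposition \ref{prop:small} and (\ref{eqn:tail}).
\end{proof}

\begin{lem}\label{lem:ui}
For a compact $K\subset\cS$ put
\begin{align*}
X_{K}(t):=n_{K}(\Phi^{t})+\iint_{K}\bigl|\log|\Phi^{t}(\sigma+i\tau)|\bigr|\,d\sigma d\tau.
\end{align*}
Then, for large $T$, we have $X_{K}(t)\ll\log T$ on $[T,2T]$ and $\E_{T}X_{K}^{2}\ll1$.
\end{lem}
\begin{proof}
The function $L$ has polynomial growth, and $|L|\gg1$ on a vertical line far to the right. So the first bound follows from Lemma \ref{lem:jensen} applied to $L(s+it)$, together with (\ref{eqn:G}).

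For the second, take an open rectangle containing $K\cup D$ with closure in $\cS$, and let $M(t)$ be $2$ plus the supremum of $|\Phi^{t}|$ on it. By Lemma \ref{lem:jensen},
\begin{align*}
X_{K}(t)\ll\log M(t)+\log^{+}(1/\|\Phi^{t}\|).
\end{align*}
We have $\E_{T}M^{2}\ll1$ by (\ref{eqn:tailT}). Together with Lemma \ref{lem:transfer}, this shows that the $t$ with $\|\Phi^{t}\|\ge(\log T)^{-c}$ contribute $O(1)$ to $\E_{T}X_{K}^{2}$. The other $t$ have probability $O((\log T)^{-2})$, by the same lemma with $B\ge2/c$. For them we use the first bound.
\end{proof}

\begin{thm}\label{thm:zeros}
Let $f$ be a non-cuspidal modular form of real weight $k>1$ as in the introduction, and let $\beta+i\gamma$ run over the zeros of $L(s)$.

(i) If $1/2<\sigma_{1}\le\sigma_{2}<k-1/2$, the number of zeros with $\sigma_{1}\le\beta\le\sigma_{2}$, $0<\gamma\le T$ is $O(T)$. There is a locally finite measure $\nu$ on $(1/2,k-1/2)$ such that this number is $\nu([\sigma_{1},\sigma_{2}])T+o(T)$ whenever $\sigma_{1},\sigma_{2}$ are not atoms of $\nu$.

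(ii) On each side of the line $\sigma=k/2$ there are $(2\pi)^{-1}T\log T+O(T)$ zeros with $0<\gamma\le T$, and
\begin{align*}
\sum_{0<\gamma\le T}\min\{|\beta-\tfrac12|,|\beta-k+\tfrac12|\}\le\frac1\pi T\log\log T+O(T).
\end{align*}
\end{thm}
\begin{proof}
By dyadic summation it suffices to treat the zeros with $T<\gamma\le2T$.

(i) Let $\phi$ be continuous with compact support in $(1/2,k-1/2)$, and fix a continuous $\phi_{0}\ge0$ on $\mathbf{R}$ with compact support and integral $1$. For $h\ne0$ holomorphic on $\cS$, let $Z_{\phi}(h)$ be the sum of $\phi(\beta)\phi_{0}(\gamma)$ over the zeros of $h$. By Hurwitz's theorem $Z_{\phi}$ is continuous, and $\Phi(\cdot,\omega)\ne0$ almost surely by Proposition \ref{prop:small}. So $Z_{\phi}(\Phi^{t})$ converges in distribution. Its second moment is bounded by Lemma \ref{lem:ui}, and so its mean converges too. Hence
\begin{align*}
\frac1T\sum_{T<\gamma\le2T}\phi(\beta)=\E_{T}Z_{\phi}(\Phi^{t})+O\Bigl(\frac{\log T}{T}\Bigr)\longrightarrow\E Z_{\phi}(\Phi(\cdot,\omega)).
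\end{align*}
The limit is a finite positive linear functional of $\phi$. It defines $\nu$, and (i) follows.

(ii) Put $J(\sigma):=\E_{T}\log|\Phi(\sigma+it)|$. We apply Littlewood's lemma (\cite{Titchmarsh}, \S9.9, with \S9.4 for the horizontal sides) to $L$ and to $\widetilde{L}$. By (\ref{eqn:fe}) and (\ref{eqn:G}) we obtain, uniformly for $1/2\le\sigma\le k-1/2$,
\begin{align}
\Sigma_{+}(\sigma)&:=\frac{2\pi}{T}\sum_{T<\gamma\le2T}\max\{\beta-\sigma,0\}=(k-\tfrac12-\sigma)\log T+J(\sigma)+O(1),\label{eqn:lw1}\\
\Sigma_{-}(\sigma)&:=\frac{2\pi}{T}\sum_{T<\gamma\le2T}\max\{\sigma-\beta,0\}=(\sigma-\tfrac12)\log T+J(\sigma)+O(1).\label{eqn:lw2}
\end{align}
Proposition \ref{prop:ms} with $Y=0$ and the concavity of the logarithm show that $J$ is bounded above on compact subintervals of $(1/2,k-1/2)$, uniformly in $T$. They also show that
\begin{align}
J(\tfrac12),\ J(k-\tfrac12)\le\tfrac12\log\log T+O(1).\label{eqn:edge}
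\end{align}
By Lemma \ref{lem:ui} the integral of $|J|$ over a fixed compact subinterval is bounded, so $J=O(1)$ at some point of that subinterval. By (\ref{eqn:lw1}), $J$ differs from a convex function by $O(1)$. These facts imply that $J(\sigma)=O(1)$ for each fixed $\sigma\in(1/2,k-1/2)$.

Take the difference of (\ref{eqn:lw1}) at two fixed points $\sigma_{1}<k/2<\sigma_{2}$ of this interval. By (i) the zeros between them contribute $O(1)$. So there are $(2\pi)^{-1}T\log T+O(T)$ zeros with $\beta>k/2$. In the same way (\ref{eqn:lw2}) gives the number with $\beta<k/2$. Finally
\begin{align*}
\frac{2\pi}{T}\sum_{T<\gamma\le2T}d(\beta)&=\Sigma_{-}(\tfrac12)+\Sigma_{+}(\tfrac12)-2\Sigma_{+}(\tfrac k2)+2\Sigma_{+}(k-\tfrac12)\\
&=2J(\tfrac12)-2J(\tfrac k2)+2J(k-\tfrac12)+O(1),
\end{align*}
which is at most $2\log\log T+O(1)$ by (\ref{eqn:edge}).
\end{proof}

\section{Applications --- Epstein zeta functions}\label{sect:epstein}
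We apply Theorem \ref{thm:zeros} to theta series and to their real powers.

\begin{cor}\label{cor:epstein}
Let $Q$ be a positive definite rational quadratic form in $n\ge3$ variables. Then the conclusions of Theorem \ref{thm:zeros} hold for $\zeta_{Q}(s)$ with $k=n/2$. In particular $\zeta_{Q}(s)$ has $O(T)$ zeros on the critical line up to height $T$. If $\Psi(T)\to\infty$, then all but $o(T\log T)$ of its zeros with $0<\gamma\le T$ lie within $\Psi(T)\log\log T/\log T$ of one of the lines $\sigma=1/2$, $\sigma=(n-1)/2$.
\end{cor}
\begin{proof}
Scaling does not change the zeros, so we may assume that $Q$ takes integral values. We take $f(z)=\sum_{m\in\mathbf{Z}^{n}}\mathbf{e}(Q(m)z)$, which has weight $n/2$ and $a_{0}=1$.
\end{proof}

The series $\theta(z)=\sum_{n\in\mathbf{Z}}\mathbf{e}(n^{2}z)$ has no zeros in the upper half plane. So $f=\theta^{2k}$ satisfies our assumptions for every real $k>1$. We denote its $L$-function by $\zeta_{2k}(s)$. It is real on the real axis, and $\pi^{-s}\Gamma(s)\zeta_{2k}(s)$ is invariant under $s\mapsto k-s$ (see \cite{LR}). We have
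\begin{align}
\lim_{y\to+0}(qy)^{1/2}\theta(-a/q+iy)=(2q)^{-1/2}\sum_{n\bmod q}\mathbf{e}(-an^{2}/q).\label{eqn:gauss}
\end{align}
Hence $|g(a/q)|$ is $2^{-k}$, $0$ or $1$ according as $q$ is odd, $q\equiv2\pmod4$, or $4\mid q$.

\begin{cor}\label{cor:theta}
For every real $k>1$, the number of zeros of $\zeta_{2k}(s)$ with $\beta=k/2$, $0<\gamma\le T$ is $\asymp T$ for large $T$.
\end{cor}
\begin{proof}
The upper bound is contained in Theorem \ref{thm:zeros}. For the lower bound we use the method of Hardy and Littlewood (\cite{Titchmarsh}, Chapter X). By the functional equation, $Z(t):=e^{\pi ik/4}2^{it}\Phi(k/2+it)$ is real. By Proposition \ref{prop:ms} we have $\E_{T}Z^{2}\ll1$ and $\E_{T}\Phi(k/2+it)\to g(1)$, so that $\E_{T}|Z|\ge2^{-k}-o(1)$.

Put $Z_{H}(t):=H^{-1}\int_{t}^{t+H}Z(\tau)d\tau$. The term $r=1/2$, which would give the frequency $0$ in $Z$, is absent because $g(1/2)=0$. So by the same proposition
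\begin{align*}
\limsup_{T\to\infty}\E_{T}Z_{H}^{2}\le\sum_{r=a/q\ne1/2}(aq)^{-k}\min\{1,4(H\log2r)^{-2}\},
\end{align*}
which tends to $0$ as $H\to\infty$. Fix $H$ so that $\E_{T}|Z_{H}|\le2^{-k-1}$ for large $T$. Let $\mathcal{E}$ be the set of $t$ for which $Z$ has a zero in $[t,t+H]$. For $t\notin\mathcal{E}$ the mean of $|Z|$ over $[t,t+H]$ is $|Z_{H}(t)|$. Hence Cauchy's inequality gives
\begin{align*}
2^{-k}-o(1)\le2^{-k-1}+O(\Prob_{T}(\mathcal{E})^{1/2}).
\end{align*}
Thus $\Prob_{T}(\mathcal{E})\gg1$, and $Z$ has $\gg T/H$ zeros in $[T,2T+H]$.
\end{proof}

\section{Applications --- Sums of three squares}\label{sect:three}
In this section $f=\theta^{3}$ and $k=3/2$. We compute the function $U$ of Section \ref{sect:small}, and use it to turn Corollary \ref{cor:theta} into an asymptotic formula.

\begin{lem}\label{lem:simple}
Almost surely, all zeros of $\Phi(\cdot,\omega)$ in $\cS$ are simple.
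\end{lem}
\begin{proof}
We take for $\psi$ the nontrivial character modulo $4$. For $4\mid q$ and $a>0$, the evaluation of the Gauss sum in (\ref{eqn:gauss}) gives
\begin{align*}
g(a/q)=-2^{-1/2}\Bigl(\frac qa\Bigr)(1+i\psi(a)).
\end{align*}
The Jacobi symbol $a\mapsto(\frac qa)$ is an even character modulo $q$, and it is principal exactly when $q$ is a square. So $\widehat{g}_{q}(\psi)=-2^{-1/2}i$ if $q$ is an even square, and $\widehat{g}_{q}(\psi)=0$ otherwise. Put $z_{p}=\overline{\omega(p)}p^{-s}$. For $\sigma>1$ the definition of $b_{n}$ gives
\begin{align*}
U_{2}=\sum_{q\ge1}\widehat{g}_{q}(\psi)\overline{\omega(q)}q^{-s}\prod_{p|q}\bigl(1-\psi(p)p^{-3/2}z_{p}^{-1}\bigr)=-2^{-1/2}iz_{2}^{2}\prod_{p}\frac{1-\psi(p)p^{-3/2}z_{p}}{1-z_{p}^{2}}.
\end{align*}
The last product is holomorphic and nonzero for $\sigma>1/2$. Next, $\sum_{p}\sum_{j\ge1}j^{-1}(\psi(p)\omega(p)p^{s-3/2})^{j}$ is a random holomorphic function on $\sigma<1$. Its exponential equals $U_{1}$ for $\sigma<1/2$, and hence for $\sigma<1$. So by (\ref{eqn:product}), $U$ almost surely has no zeros in $\cS$.

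We claim that, almost surely, every $\partial_{p}\Phi$ vanishes at every multiple zero of $\Phi$. Fix $p$ and the coordinates other than $\omega(p)=e^{i\vartheta}$, so that $\Phi$ is holomorphic in $(s,\vartheta)$ by (\ref{eqn:fourier}). The set where $\Phi=0$ and $\partial\Phi/\partial\vartheta\ne0$ is a countable union of graphs $\vartheta=h(s)$ of holomorphic functions on discs. On such a graph $\partial\Phi/\partial s=0$ means $h'(s)=0$, and a holomorphic function has only countably many critical values. So only countably many $\vartheta$ admit a multiple zero at which $\partial_{p}\Phi\ne0$. The claim follows from Fubini's theorem.

Let $K\subset\cS=\cS'$ be compact. By Lemma \ref{lem:deriv}, a subsequence of the $W_{x}$ converges to $U$ uniformly on $K$, almost surely. By the claim a multiple zero in $K$ is a zero of every $W_{x}$, and hence of $U$. So almost surely there is none.
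\end{proof}

\begin{thm}\label{thm:three}
Let $N_{0}(T)$ be the number of zeros of $\zeta_{3}(s)$ with $\beta=3/4$, $0<\gamma\le T$. Then
\begin{align*}
N_{0}(T)\sim c_{0}T,\qquad\text{where}\quad c_{0}=\nu(\{3/4\})>0.
\end{align*}
For fixed $1/2<\sigma_{1}\le\sigma_{2}<1$, all but $o(T)$ of the zeros with $\sigma_{1}\le\beta\le\sigma_{2}$, $0<\gamma\le T$ are simple.
\end{thm}
\begin{proof}
We may assume that $\sigma_{1}<3/4<\sigma_{2}$. Let $K$ be the rectangle $\sigma_{1}\le\sigma\le\sigma_{2}$, $|t|\le2$, and let $\eta>0$ be small. Let $\mathcal{C}_{\eta}$ be the set of holomorphic functions which vanish identically, or have in $K$ a multiple zero or two zeros at distance at most $2\eta$. It is closed, and $\Prob(\Phi(\cdot,\omega)\in\mathcal{C}_{\eta})\to0$ as $\eta\to0$ by Lemma \ref{lem:simple}. Convergence in distribution, Lemma \ref{lem:ui} and Cauchy's inequality give
\begin{align*}
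\lim_{\eta\to0}\limsup_{T\to\infty}\E_{T}\bigl(n_{K}(\Phi^{t})\mathbf{1}_{\mathcal{C}_{\eta}}(\Phi^{t})\bigr)=0.
\end{align*}
Call a zero of $\zeta_{3}$ in the strip $\sigma_{1}\le\sigma\le\sigma_{2}$ \emph{$\eta$-close} if it is multiple or lies within $2\eta$ of another zero in the strip. By the last formula, the number of $\eta$-close zeros up to height $T$ is at most $(\epsilon(\eta)+o(1))T$, where $\epsilon(\eta)\to0$ as $\eta\to0$. This proves the assertion on simple zeros.

With $\beta+i\gamma$, also $3/2-\beta+i\gamma$ is a zero. So every zero with $0<|\beta-3/4|\le\eta$ is $\eta$-close. If $3/4\pm\eta$ are not atoms of $\nu$, Theorem \ref{thm:zeros} now gives
\begin{align*}
\limsup_{T\to\infty}\bigl|N_{0}(T)/T-\nu([\tfrac34-\eta,\tfrac34+\eta])\bigr|\le\epsilon(\eta).
\end{align*}
Letting $\eta\to0$ we obtain $N_{0}(T)/T\to\nu(\{3/4\})$. The limit is positive by Corollary \ref{cor:theta}.
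\end{proof}

\begin{remark}
The constant $c_{0}$ is the expected number of zeros of $\Phi(\cdot,\omega)$ on a segment of length $1$ of the line $\sigma=3/4$. We have no closed formula for it. The mean square on that line, on the other hand, is explicit. By (\ref{eqn:gauss}) the sum in Corollary \ref{cor:ms} is $\frac27(1-2^{-3/2})\zeta(3/2)^{2}/\zeta(3)$ for $\sigma=3/4$, and therefore
\begin{align*}
\int_{0}^{T}|\zeta_{3}(\tfrac34+it)|^{2}dt\sim\frac{32(2\sqrt2-1)\pi^{3/2}\zeta(3/2)^{2}}{21\,\zeta(3)}\,T^{3/2}.
\end{align*}
\end{remark}

\end{document}
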